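\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\DM}{{\mathcal{DM}}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
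\DeclareMathOperator{\Mot}{Mot}

\begin{document}
\title[The finest descent topology for $K$-theory of stacks]
{The finest descent topology for the $K$-theory of Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all morphisms of separated Deligne-Mumford stacks of finite type
over a field of characteristic zero along which the $K$-theory of perfect
complexes satisfies descent after every base change. No flatness, properness
or representability is assumed, and no prime is inverted. The criterion is a
numerical condition on the lifting of formal arcs which carry a cyclic group
of automorphisms. For tame stacks over an arbitrary field, we define the
induction topology, which is strictly finer than the Nisnevich topology. We
show that it is the finest topology generated by representable \'etale covers
for which $K$-theory satisfies descent.
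\end{abstract}

\maketitle

\section{Introduction}
Descent allows one to assemble the $K$-theory of a space from the $K$-theory of
the members of a cover, and its usefulness grows with the supply of covers.
Thomason and Trobaugh \cite{TT} proved that the non-connective $K$-theory of
perfect complexes on schemes has descent for Nisnevich covers. Krishna and
{\O}stv{\ae}r \cite[Theorem~9.5]{KO} extended this to the tame separated
Deligne-Mumford stacks of finite type over a field which have coarse moduli
schemes. Their theorem has since been proved for much larger classes of stacks
and for all localizing invariants, see \cite{HR}, \cite{KR}, \cite{HK} and
\cite{BKRS}. In these extensions the covers are still the Nisnevich covers.

Most of the known results for finer topologies modify the theory. One has
\'etale descent after a periodic localization (\cite{Th}, \cite{CMNN}), and
$cdh$-descent for homotopy $K$-theory and for truncating invariants
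(\cite{HK}, \cite{LT}, \cite{ES}). For $K$-theory itself, one has pro-descent
for blow-ups (\cite{KST}, \cite{BKRS}) and descent along a morphism which
admits a surjective transfer on $K_0$ \cite[\S1.3]{CMNN}. All of these are
sufficient conditions. The purpose of this paper is to find exactly which
covers can take the place of the Nisnevich covers in the theorem of Krishna
and {\O}stv{\ae}r.

Let $k$ be a field of characteristic zero and let $\DM_k$ be the category of
separated Deligne-Mumford stacks of finite type over $k$. We call a morphism
$f:Y\to X$ in $\DM_k$ a {\sl $K$-cover} if the map
\begin{equation}\label{eqn:descent}
K(T)\longrightarrow \Tot K(T\times_X Y^{\bullet+1})
\end{equation}
is an equivalence for every quasi-compact separated derived Deligne-Mumford
stack $T$ over $X$. Here $Y^{\bullet+1}$ is the \v{C}ech nerve of $f$. The
fiber products are derived, which makes no difference if $f$ is flat and $T$ is
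an ordinary stack.

A {\sl cyclic arc} of order $n$ in $X$ is a $k$-morphism
$x:B\mu_n\times\Spec F[[t]]\to X$, where $F$ is a field extension of $k$. An
extension $F'$ of $F$ {\sl splits} $x$ if the composite
\[
B\mu_N\times \Spec F'[[t^{1/r}]]\to B\mu_n\times\Spec F[[t]]\to X
\]
factors through $f$ for some $r\ge1$ and some multiple $N$ of $n$. We define
the {\sl Euler index} of $f$ at $x$ by
\begin{equation}\label{eqn:index}
e_f(x)=\gcd\{\chi(P,E)\ :\ F(P)\text{ splits }x\}.
\end{equation}
Here $P$ runs over the connected smooth projective $F$-schemes, $E$ runs over
the vector bundles on $P$, Euler characteristics are computed over $F$, and
the greatest common divisor of the empty set is zero. Our first main result is
Theorem~\ref{thm:main}:
\begin{quote}
{\it A morphism $f$ in $\DM_k$ is a $K$-cover if and only if, for every $n$
and every cyclic arc $x$ of order $n$, the integer $e_f(x)$ divides a power of
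$n$.}
\end{quote}

Thus only the cyclic subgroups of the stabilizers have to be lifted, and
ramification is no obstacle. For instance, the $K$-theory of an action of a
finite group is recovered integrally from actions with cyclic stabilizers.
The flat map $\A^1\times\G_m\to\A^1$, $(y,u)\mapsto uy^d$, is a $K$-cover
although it has a fiber of multiplicity $d$. On the other hand, a flat map
which is surjective on the points of every field need not be a $K$-cover.
These examples are worked out at the end of Section~\ref{section:char}.

In Section~\ref{section:Ind}, we return to the setting of \cite{KO} over an
arbitrary field. We call a representable \'etale morphism an {\sl induction
cover} if, over each residual gerbe, its push-forward on $K_0$ is surjective.
Our second main result is Theorem~\ref{thm:Ind}. It says that $K$-theory
satisfies descent in the sense of \cite{KO}, that is, hyperdescent, for the
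topology defined by these covers. It also says that for every other
representable \'etale morphism, descent fails after a base change of finite
type. This is the optimal form of \cite[Theorem~9.5]{KO} for \'etale covers.

Nisnevich descent is an input to both proofs, and we use several other
existing ideas. The separation of $K$-theory into an infinitesimal part and
negative cyclic homology is the method of \cite{CHSW} and \cite{LT}. Flag
bundles and Euler classes play the same role here as in the work of Mathew,
Naumann and Noel \cite{MNN1}, \cite{MNN2}, where the families of cyclic and of
Brauer elementary subgroups appear for equivariant topological $K$-theory and
its connective cover. The transfer argument goes back to Dress \cite{Dress}.
The greatest common divisor of the Euler characteristics on a proper variety
was studied by Esnault, Levine and Wittenberg \cite{ELW}, and it is closely
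related to Vishik's notion of isotropy \cite{Vishik}. Our construction of
valuation rings is modelled on the description of points of sites in \cite{GK}.

We end with the limits of our results. In positive characteristic we classify
only the representable \'etale covers of tame stacks. For a general morphism,
Theorem~\ref{thm:main} concerns \v{C}ech descent, and the base change which
detects its failure is not noetherian.

\section{Preliminaries}\label{section:Prelims}
A {\sl stack} will mean a quasi-compact, separated and tame Deligne-Mumford
stack over a field. It need not be noetherian. A {\sl derived stack} is a
derived Deligne-Mumford stack whose classical truncation is a stack. We write
$\sG_x$ for the residual gerbe at a point $x$, and $B\mu_{n,O}$ for
$B\mu_n\times\Spec O$. If $n$ divides $N$, the standard map
$B\mu_N\to B\mu_n$ is the one induced by $z\mapsto z^{N/n}$. The complement of
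the zero section in a vector bundle $\sE$ is denoted by $\sE^\circ$.

A {\sl Nisnevich cover} is a family of representable \'etale morphisms such
that each residual gerbe lifts to some member. It always has a finite subcover
\cite[\S2.3]{HK}. By \cite[Th\'eor\`eme~6.2]{LMB} and the invariance of the
\'etale site under truncation, every derived stack has a Nisnevich cover by
quotients $[\Spec A/G]$ with $G$ a finite group. In the underived case, such a
quotient is also of the form $[U/GL_m]$ with $U$ affine, and exact sequences of
vector bundles on it split by tameness. In particular, every stack has a smooth
atlas by an affine scheme to which all points with values in henselian local
rings lift. We call this a {\sl henselian atlas}.

\subsection{Localizing invariants}
A {\sl localizing invariant over} a stack $X$ is a functor $\Phi$ from small,
idempotent complete, $\Perf(X)$-linear stable $\infty$-categories to spectra
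which takes exact sequences to fiber sequences. It need not preserve filtered
colimits. For a derived stack $T$ over $X$ we put $\Phi(T)=\Phi(\Perf(T))$. The
ring $K_0(T)$ acts on $\pi_*\Phi(T)$.

We use the following facts without further mention. Derived stacks are
perfect, the sequence
$\Perf(T\text{ on }Z)\to\Perf(T)\to\Perf(T\setminus Z)$ is exact for every
closed $Z$ with quasi-compact complement, and $T\mapsto\Phi(T)$ is a Nisnevich
sheaf (\cite[\S\S3--4]{HK}, \cite[\S4.1 and Appendix~A]{BKRS}). One has
\[
\Perf(T)\otimes_{\Perf(X)}\Perf(Y)\simeq\Perf(T\times_XY)
\]
by \cite[Theorem~4.7]{BFN}, and tensor products over $\Perf(X)$ preserve exact
sequences. Finally, $K$-theory takes cofiltered limits of stacks with affine
transition maps to colimits \cite[\S3]{HK}.

The {\sl defect} of $\Phi$ along a morphism $Y\to X$ is the localizing
invariant
\[
\delta_Y\Phi(\sC)=\fib\left(\Phi(\sC)\to
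\Tot\Phi(\sC\otimes_{\Perf(X)}\Perf(Y^{\bullet+1}))\right).
\]
We have $\delta_Y\Phi(T)=0$ if $T$ maps to $Y$ over $X$, since the \v{C}ech
nerve of $T\times_XY\to T$ is then split. Recall also that the morphisms along
which a given presheaf satisfies descent after every base change are the covers
of a Grothendieck topology \cite[Lemma~3.1.2]{LZ}. In particular, they are
stable under composition, and a morphism belongs to this class as soon as some
member of the class factors through it.

\begin{defn}\label{defn:excisive}
Let $X$ be a stack over $\Q$. A localizing invariant $\Phi$ over $X$ is
{\sl excisive} if, for every derived stack $T$ over $X$ and all quasi-coherent
ideals $I,J\subset\pi_0\sO_T$ with $IJ=0$, the map
\[
\Phi(T)\to\Phi(T_I)\times_{\Phi(T_{I+J})}\Phi(T_J)
\]
is an equivalence. Here $T_I$ is the ordinary closed substack defined by $I$.
\end{defn}

The case $I=J=0$ shows that $\Phi(T)$ depends only on the classical truncation
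of $T$. It follows that $\Phi(-\otimes_{\Perf(X)}\Perf(Y))$ is excisive if
$\Phi$ is. Limits of excisive invariants are excisive. Hence so are
$\delta_Y\Phi$, $\Phi/\ell$ and $\Phi\otimes\Q$.

Let $HH$ and $HC^-=HH^{hS^1}$ be Hochschild and negative cyclic homology
relative to $\Q$, and let $K^{\rm inf}$ be the fiber of the Chern character
$K\to HC^-$.

\begin{lem}\label{lem:excisive}
Over $\Q$, the invariants $K^{\rm inf}$ and $K/\ell$ are excisive.
\end{lem}
\begin{proof}
This is known, {\sl cf.} \cite{ES}. By Nisnevich descent we may take
$T=[\Spec A/G]$, so that $\Perf(T)$ is the category of perfect modules over the
twisted group ring $A\rtimes G$. For a connective $\Q$-algebra $R$, the fiber
of $K(R)\to K(\pi_0R)$ is rational and is computed by $HC^-$ \cite{Good}.
Both invariants are therefore truncating, and so they are invariant under
nilpotent extensions of rings and satisfy Milnor excision \cite[\S3]{LT}. It
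remains to note that $(I\cap J)^2=0$, and that the quotients of $\pi_0A\rtimes G$
by $I\cap J$, $I$, $J$ and $I+J$ form a Milnor square.
\end{proof}

\section{Cyclic arcs on stacks}\label{section:arcs}
In this section we compare the lifting of cyclic arcs with lifting over
general valuation rings.

\begin{defn}\label{defn:lift}
Let $Y\to X$ be a morphism of stacks over $\Q$, let $x:B\mu_{n,O}\to X$ be a
morphism and let $O'$ be an $O$-algebra. We say that $x$ {\sl lifts over} $O'$
if the composite $B\mu_{N,O'}\to B\mu_{n,O}\to X$ factors through $Y$ for some
multiple $N$ of $n$.
\end{defn}

For the rest of the section, $k$ has characteristic zero and $f:Y\to X$ is a
morphism in $\DM_k$. An extension $F'$ splits a cyclic arc $x$ if $x$ lifts
over some $F'[[t^{1/r}]]$, and $e_f(x)$ is defined by \eqref{eqn:index}. We
consider the condition
\begin{equation}\label{eqn:star}
e_f(x)\text{ divides a power of $n$, for all $n$ and all $x$ of order $n$.}
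\tag{$*$}
\end{equation}

\begin{lem}\label{lem:charts}
$(i)$ For each $n$, there are a morphism $S_2\to S_1$ of affine $k$-schemes of
finite type and a morphism $B\mu_n\times S_1\to X$ with the following
properties, for every henselian local $k$-algebra $O$. Every $k$-morphism
$B\mu_{n,O}\to X$ is induced by a point of $S_1(O)$. A point of $S_1(O)$ comes
from $S_2(O)$ if and only if the morphism which it induces lifts over $O$.

$(ii)$ Let $O$ be local and let $x:B\mu_{n,O}\to X$. Suppose that
$h:B\mu_{N,O}\to B\mu_{n,O}$ is an $O$-morphism which is surjective on
stabilizers and that $x\circ h$ factors through $Y$. Then $x$ lifts over $O$.
\end{lem}
\begin{proof}
Let $I_NY$ be the stack of morphisms $B\mu_N\to Y$. It classifies objects $y$
of $Y$ together with a homomorphism $\mu_N\to{\rm Aut}(y)$, and it is finite
over $Y$. Fix a common multiple $N$ of $n$ and of the orders of the stabilizers
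of $Y$. If $N'$ is a multiple of $N$, every homomorphism
$\mu_{N'}\to{\rm Aut}(y)$ factors through $\mu_N$. So this one $N$ suffices in
Definition~\ref{defn:lift}. For $(i)$, take henselian atlases $S_1\to I_nX$ and
$S_2\to S_1\times_{I_NX}I_NY$.

In $(ii)$, the morphism $h$ is given by a surjection $\mu_N\to\mu_n$ and a
$\mu_n$-torsor over $O$. The map $(\Z/N)^\times\to(\Z/n)^\times$ is onto, and so
is $H^1(O,\mu_N)\to H^1(O,\mu_n)$ by Kummer theory. Hence $h$ becomes the
standard map after composition with an automorphism of $B\mu_{N,O}$.
\end{proof}

The varieties in the proof of the next lemma are the covers of strata used by
Denef and Loeser \cite{DL}.

\begin{lem}\label{lem:residue}
Let $F$ be a field of characteristic zero and let $S$ be an affine scheme of
finite type over $F[[t]]$. There are an integer $N\ge1$ and a smooth projective
$F$-scheme $P$, possibly empty, such that the following hold.

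$(i)$ For each connected component $P_0$ of $P$, the $F[[t]]$-scheme $S$ has a
point in $F(P_0)[[t^{1/r}]]$ for some $r$.

$(ii)$ If a valuation ring $V$ dominates $F[[t^{1/N}]]$ and $S(V)\ne\emptyset$,
then $P$ has a point in the residue field of $V$.
\end{lem}
\begin{proof}
By resolution of singularities \cite{Hi}, the valuative criterion and
noetherian induction, there is a proper morphism $S'\to S$ with the following
properties. The scheme $S'$ is regular and flat over $F[[t]]$, the divisor of
$t$ has simple normal crossings, and every point of $S$ in a valuation ring in
which $t\neq0$ lifts to $S'$.

Partition the special fiber of $S'$ into finitely many smooth, connected,
affine and locally closed $F$-schemes $\Sigma$, so that near each of them
\[
t=u\,x_1^{a_1}\cdots x_j^{a_j},\qquad a_i\ge1,
\]
where $u$ is a unit and the $x_i$ belong to a regular system of parameters at
every point of $\Sigma$. Put $d=\gcd(a_i)$ and let $\widetilde\Sigma\to\Sigma$
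be the finite \'etale scheme of $d$-th roots of $u$. Let $N$ be a common
multiple of the integers $d$, and let $P$ be the disjoint union of smooth
projective compactifications of the schemes $\widetilde\Sigma$.

In the situation of $(ii)$, we get a $V$-point of $S'$ whose closed point lies
in some $\Sigma$. The unit $u$ is the $d$-th power of
$t^{1/d}\prod x_i^{-a_i/d}$, which must be a unit of $V$. So the closed point
lifts to $\widetilde\Sigma$.

For $(i)$, let $\sigma$ be the generic point of $\Sigma$ and let $F'$ be the
function field of a component of $\widetilde\Sigma$. The completed local ring
of $S'$ at $\sigma$ is $F$-isomorphic to a power series ring over $F(\sigma)$
whose variables include the $x_i$. As $u(\sigma)$ is a $d$-th power in $F'$,
there are $c_i\in F'^\times$ with $u(\sigma)\prod c_i^{a_i}=1$. Map this ring to
$F'[[w]]$ by sending $x_i$ to $c_iw$ and the other variables to zero. Then $t$
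goes to $w^r(1+O(w))$ with $r=\sum a_i$, which is the $r$-th power of a
uniformizer.
\end{proof}

From now on $\ell$ denotes a prime number or zero. An integer is called prime
to $0$ if it is non-zero.

\begin{defn}\label{defn:closed}
A field $\kappa$ of characteristic zero is {\sl $\ell$-closed} if a smooth
projective $\kappa$-scheme has a rational point whenever it carries a vector
bundle whose Euler characteristic is prime to $\ell$. A valuation ring is
{\sl $\ell$-closed} if it is henselian, its value group is divisible (possibly
trivial) and its residue field is $\ell$-closed.
\end{defn}

If $P$ is a connected scheme as in this definition, then $P(\kappa)$ is even
dense. Indeed, a dense open subset of a smooth variety with a rational point
has a zero-cycle of degree one \cite[Proposition~6.8]{GLL}, and hence a closed
point of degree prime to $\ell$. This point is rational, by the definition
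applied to the point itself.

\begin{prop}\label{prop:AKE}
Assume that $f$ satisfies \eqref{eqn:star}. Let $V$ be an $\ell$-closed
valuation ring and let $n$ be prime to $\ell$. Then every morphism
$B\mu_{n,V}\to X$ lifts over $V$.
\end{prop}
\begin{proof}
The given morphism makes $V$ a $k$-algebra. Let $\kappa$ be its residue field.
By Lemma~\ref{lem:charts}, it is enough to show that $S_2(V)\to S_1(V)$ is
onto.

We first prove this for the Puiseux ring
$O_\kappa=\bigcup_r\kappa[[t^{1/r}]]$ in place of $V$. A point of
$S_1(O_\kappa)$ is defined over some $\kappa[[t^{1/r}]]$ and gives a cyclic arc
of order $n$. By \eqref{eqn:star}, this arc is split by $\kappa(P)$ for a
connected $P$ which carries a vector bundle of Euler characteristic prime to
$\ell$. Hence, for a suitable root $w$ of $t$, the fiber $S$ of $S_2$ over our
point is a $\kappa[[w]]$-scheme with a point in $\kappa(P)[[w]]$. For each $j$,
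the $\kappa$-scheme of points of $S$ modulo $w^j$ then receives a map from a
dense open subset of $P$, and so it has a rational point. By Greenberg's
theorem \cite{Green}, a scheme of finite type over $\kappa[[w]]$ which has
points modulo all powers of $w$ has a point in $\kappa[[w]]$. This proves the
claim for $O_\kappa$.

If $V$ is a field, it is a retract of $O_\kappa$ and we are done. Otherwise we
use the Ax-Kochen-Ershov theorem in the following form (see \cite{vdD}): an
extension of henselian valued fields of residue characteristic zero is
elementary if the extensions of residue fields and of ordered value groups are.
Recall that every extension of non-trivial divisible ordered abelian groups is
elementary.

Choose a coefficient field $\kappa\subset V$ containing $k$ and a non-zero
non-unit $a\in V$. Let $V^*$ be a non-principal ultrapower of $V$ indexed by
the positive integers $j$. Sending $t^{1/r}$ to the class of $(a^{j!/r})_j$, we
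get a local embedding into $V^*$ of the henselization $O'$ of
$\bigcup_r\kappa[t^{1/r}]$ at the origin. The extensions $O'\subset V^*$ and
$O'\subset O_\kappa$ are elementary by the theorem just quoted, and
$V\subset V^*$ is elementary as well. The surjectivity of $S_2\to S_1$ on the
points of the valuation ring is a first order sentence with constants in $k$.
It therefore passes from $O_\kappa$ to $O'$, then to $V^*$, and then to $V$.
\end{proof}

\section{A vanishing theorem for excisive invariants}\label{section:Van}
In this section, $X$ is a noetherian stack over $\Q$ and $\Phi$ is an excisive
invariant over $X$. We assume that $\Phi$ has {\sl type} $\ell$. This means
that its homotopy groups are killed by $\ell^2$ if $\ell$ is a prime, and are
$\Q$-vector spaces if $\ell=0$.

We call a derived stack $X'$ over $X$ {\sl null} if $\Phi(T)=0$ for all derived
stacks $T$ over $X'$. This depends only on the classical truncation of $X'$,
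and whatever maps to a null stack over $X$ is null.

\begin{lem}\label{lem:rules}
A stack $X'$ over $X$ is null in each of the following cases.

$(i)$ It has a Nisnevich cover by null stacks.

$(ii)$ There is a morphism $p:X''\to X'$ from a null derived stack such that
$p_*$ preserves perfect complexes and the image of $p_*:K_0(X'')\to K_0(X')$
contains an integer prime to $\ell$.

$(iii)$ There is a vector bundle $\sE$ on $X'$ such that $\sE^\circ$ is null
and the Euler class $\sum(-1)^i[\wedge^i\sE^\vee]$ is nilpotent in
$K_0(X')/\ell$.
\end{lem}
\begin{proof}
Part $(i)$ is Nisnevich descent. In $(ii)$, choose a perfect complex $E$ such
that $[p_*E]$ is an integer $d$ prime to $\ell$. The linear functors $p^*$ and
$p_*(-\otimes E)$ factor the automorphism $d$ of $\pi_*\Phi(T)$ through
$\pi_*\Phi(T\times_{X'}X'')=0$.

In $(iii)$, pull $\sE$ back to $T$, and let $\pi$ be its projection and $s$ its
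zero section. Since $\Phi(\sE^\circ)=0$ and $s^*\pi^*={\rm id}$, the functor
$s^*:\Perf(\sE\text{ on }T)\to\Perf(T)$ is surjective on $\pi_*\Phi$. This
functor is $M\mapsto\pi_*(M\otimes s_*\sO)$. The Koszul resolution gives it a
finite filtration with quotients $\wedge^i\sE^\vee[i]\otimes\pi_*M$, where
$\pi_*M$ is perfect because $\pi$ is smooth and $M$ has proper support. Hence
the Euler class acts surjectively on $\pi_*\Phi(T)$. It also acts nilpotently.
\end{proof}

Let $\TT$ be a split torus with character lattice $L$. Graded rings will be
graded by $L$. If $A$ is a graded ring such that $[\Spec A/\TT]$ is a stack
over $X$, we call $A$ null if this stack is null. We write $\sO(\lambda)$ for
the line bundle attached to $\lambda\in L$. A {\sl move} on $A$ is a finite
family of graded $A$-algebras of one of the following kinds.
\begin{enumerate}
\item[(M1)] The algebras $A/(a)$ and $A/(b)$, where $a,b$ are homogeneous and
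$ab=0$.
\item[(M2)] The algebras $A[z]/(a-bz)$ and $A[z]/(b-az)$, where $a,b$ are
homogeneous and $z$ has the degree which makes the relation homogeneous.
\item[(M3)] The algebra $A[y,u^{\pm1}]/(y^q-ua)$, where $q$ is a prime and
$a,y,u$ have degree zero.
\item[(M4)] The algebras $A\otimes_{A_0}B_j$, where $\{\Spec B_j\to P\}$ is a
finite Nisnevich cover of a flat, projective and finitely presented
$A_0$-scheme $P$ for which the image of the push-forward $K_0(P)\to K_0(A_0)$
contains an integer prime to $\ell$.
\item[(M5)] The algebras $A[z_j^{\pm1}]$ with $\deg z_j=\lambda_j$, where
$\prod_j(1-[\sO(\lambda_j)])$ is nilpotent in $K_0([\Spec A/\TT])/\ell$.
\end{enumerate}
Moves are stable under base change. A move on a filtered colimit of graded
rings comes from a move on one of its terms.

\begin{lem}\label{lem:moves}
If all members of a move on $A$ are null, then $A$ is null.
\end{lem}
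\begin{proof}
Put $X'=[\Spec A/\TT]$. For (M1), apply Definition~\ref{defn:excisive} to the
ideals generated by $a$ and $b$. For (M2), consider the $\PP^1$-bundle over
$X'$ whose homogeneous coordinates $x_0,x_1$ have the degrees of $a,b$, and let
$p:X''\to X'$ be the derived zero locus of $ax_1-bx_0$ in it. The Koszul
complex shows that $p_*$ preserves perfect complexes and that $p_*\sO=\sO$. The
two members of the move give an open cover of the truncation of $X''$, so parts
$(i)$ and $(ii)$ of Lemma~\ref{lem:rules} apply. The same two parts prove the
case (M4). For (M5), let $\sE$ be the bundle with coordinates $z_j$. Each of
the open substacks $\{z_j\ne0\}$ of $\sE$ maps to a member of the move, and we
use $(i)$ and $(iii)$.

Consider (M3), and let $X_1$ be the stack defined by its member. The stack
$X_2=X'[v]/(v^q-a)$ is finite and free of rank $q$ over $X'$, and it maps to
$X_1$ by $y=v$, $u=1$. If $q\ne\ell$, we conclude by $(ii)$. If $q=\ell$, we
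form the root stack $[X_2/\mu_\ell]$. The complement of the zero section in the
line bundle attached to a generating character of $\mu_\ell$ is
\[
[X_2[w^{\pm1}]/\mu_\ell]\cong X_1,\qquad y=vw,\quad u=w^\ell .
\]
The $\ell$-th power of this line bundle is trivial, so its Euler class is
nilpotent modulo $\ell$. Hence the root stack is null by $(iii)$. The
push-forward from the root stack to $X'$ preserves perfect complexes and takes
$\sO$ to $\sO$, so $X'$ is null by $(ii)$.
\end{proof}

\begin{thm}[\bf Vanishing]\label{thm:Van}
Let $Y\to X$ be of finite type and assume that $Y$ is null. Suppose that for
every $\ell$-closed valuation ring $V$ and every $n$ prime to $\ell$, each
morphism $B\mu_{n,V}\to X$ lifts over $V$. Then $X$ is null.
\end{thm}
\begin{proof}
Suppose that $X$ is not null. Then some member $[U/GL_m]$ of a Nisnevich cover,
with $U$ affine, is not null. By Lemma~\ref{lem:rules}$(ii)$, the full flag
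bundle of its tautological vector bundle is not null either. Nisnevich locally
on the flag bundle the universal flag splits, and this gives a map to
$[U/\TT]$, where $\TT\subset GL_m$ is the diagonal torus. Hence the noetherian
graded ring $\Lambda=\sO(U)$ is not null.

Call a graded $\Lambda$-algebra {\sl essential} if it receives no homomorphism
from a null finitely generated graded $\Lambda$-algebra. The algebra $\Lambda$
is essential, the zero ring is not, and a filtered colimit of essential
algebras is essential. Every move on an essential algebra $A$ has an essential
member. To see this, write $A$ as a filtered colimit of finitely generated
graded $\Lambda$-algebras to which the move descends. If no member were
essential, all members would be null at some finite stage. That stage would
then be null by Lemma~\ref{lem:moves}, which is impossible.

Starting from $A^{(0)}=\Lambda$, we construct essential algebras
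$A^{(0)}\to A^{(1)}\to\cdots$ such that every move on $A^{(i)}$ has a member
which maps to $A^{(i+1)}$ over $A^{(i)}$. For this, well-order the isomorphism
classes of moves on $A^{(i)}$, base change each in turn to the algebra
constructed so far and pass to an essential member, taking colimits at limit
stages. The colimit $A$ of the $A^{(i)}$ is essential, and {\it every move on
$A$ has a member which retracts onto $A$}.

We now identify $A$. By (M1), a product of non-zero homogeneous elements is
non-zero. By (M2), one of any two homogeneous elements divides the other. In
particular $V=A_0$ is a valuation ring. By (M3), its value group is divisible.
By (M4) with $P=\Spec V$, every Nisnevich cover of $\Spec V$ has a section, so
$V$ is henselian. It therefore contains a copy of its residue field $\kappa$.
Applying (M4) to schemes obtained by base change from $\kappa$, we see that $V$
is $\ell$-closed.

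Let $R\subset L$ be the group of degrees of the homogeneous units of $A$, and
put $M=L/R$. The quotient of $A$ by the homogeneous non-units is the group
algebra $\kappa[R]$. So the diagonalizable group $D$ with character group $M$
is a stabilizer of $[\Spec A/\TT]$, and $M$ is finite. Let $a\ne0$ be
homogeneous of degree $\lambda$ and choose $d\ge1$ with $d\lambda\in R$. Since
the value group of $V$ is divisible, $a^d$ is a unit times $c^d$ for some
$c\in V$. One of $a,c$ divides the other, and the quotient is a unit because
its $d$-th power is. Hence $\lambda\in R$. As $R$ is free, we get
$A\cong V[R]$ and
\[
[\Spec A/\TT]\cong BD\times\Spec V,\qquad K_0([\Spec A/\TT])=\Z[M].
\]

By (M5), no product of elements $1-\chi$, with $\chi\in M$ non-trivial, is
nilpotent in $\Z[M]/\ell$. So $M$ has no element of order $\ell$. It has no
subgroup $H\cong(\Z/q)^2$ with $q$ prime either. Indeed, the product of
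$1-\chi$ over the non-trivial $\chi\in H$ is zero in $\Z[H]$, since no complex
character of $H$ is injective. Therefore $D\cong\mu_n$ with $n$ prime to
$\ell$.

By hypothesis, some composite $B\mu_{N,V}\to B\mu_{n,V}\to X$ factors through
$Y$. Let $\TT'\to\TT$ be the isogeny given by $L\subset L'=\frac1NL$. Then
$[\Spec A/\TT']=BD'\times\Spec V$, where $D'$ has character group $L'/R$. If
$\lambda\in L$ represents the generator of $M=\Z/n$, then the element
$\frac nN\lambda$ of $L'/R$ factors $D'\to\mu_n$ through $\mu_N$. Thus
$[\Spec A/\TT']$ maps to $Y$ over $X$. Since $Y$ is finitely presented over
$X$, the same holds for $[\Spec A'/\TT']$, for some finitely generated graded
$\Lambda$-subalgebra $A'\subset A$. This stack is therefore null. The
push-forward along the gerbe $[\Spec A'/\TT']\to[\Spec A'/\TT]$ takes a graded
module to its summand with degrees in $L$. It preserves perfect complexes and
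the structure sheaf, so $A'$ is null by Lemma~\ref{lem:rules}$(ii)$. This
contradicts the fact that $A$ is essential.
\end{proof}

\section{Characterization of the $K$-covers}\label{section:char}
In this section $k$ has characteristic zero. Theorem~\ref{thm:Van} will take
care of $K^{\rm inf}$, and we begin with the other constituent of $K$-theory.

\begin{prop}\label{prop:HH}
Let $f:Y\to X$ be a morphism in $\DM_k$ such that $e_f(x)\neq0$ for all cyclic
arcs $x$. Then $\delta_YHC^-(T)=0$ for every derived stack $T$ over $X$.
\end{prop}
\begin{proof}
We first show that the map of inertia stacks $IY\to IX$ is an $h$-cover. As
these stacks are noetherian, it suffices to lift every point of $IX$ in a
discrete valuation ring after an extension of that ring \cite[\S2]{Rydh}. We
may assume that the ring is $F[[t]]$, where $F$ contains $k$ and all roots of
unity. An automorphism of order $n$ of an object of $X(F[[t]])$ then defines a
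cyclic arc, and a splitting field of this arc provides the lift.

Since homotopy fixed points commute with totalization, it is enough to treat
$HH$. Let $LT=T\times_{T\times T}T$ be the derived loop stack over $\Q$, whose
truncation is the inertia stack of the truncation of $T$. We have
$HH(T)=R\Gamma(LT,\sO)$ by \cite{BFN}, and $L$ preserves fiber products. For a
derived stack $Z$ over $LX$ and a quasi-coherent complex $M$ on $Z$, put
\[
G(M)=\fib\left(R\Gamma(Z,M)\to
\Tot R\Gamma(Z\times_{LX}LY^{\bullet+1},M)\right).
\]
We have to show that $G(\sO_Z)=0$ for $Z=LT$. By \'etale descent, it suffices
to do so for all affine $Z$. Pull-backs preserve connectivity and each
$Z\times_{LX}LY^{j}$ has finite cohomological dimension, so
$G(\sO_Z)=\lim_iG(\tau_{\le i}\sO_Z)$. We are thus reduced to the modules
$\pi_i\sO_Z$. By affine base change, we may now assume that $Z$ is an ordinary
scheme and that $M$ is arbitrary. Then $Z\to LX$ factors through $IX$.

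If $g:S'\to S$ is an $h$-cover of noetherian schemes, then
$\sO_S\to Rg_*\sO_{S'}$ is descendable \cite[Proposition~11.25]{BS}. By the
projection and K\"unneth formulas, the cohomology of quasi-coherent complexes
satisfies descent along every derived base change of $g$. Using \'etale
atlases, we get the same property for $IY\to IX$. It then holds for
$LY\times_{LX}IX\to IX$, through which this map factors. Hence $G(M)=0$.
\end{proof}

The next two lemmas will be used to disprove descent. The first shows that
descent after all base changes forces nilpotence. Its use of an infinite direct
sum follows an idea of Emmanouil \cite{Em}.

\begin{lem}\label{lem:nilp}
Let $Y_1\to X$ be a flat morphism of stacks. Let $\Theta$ be a presheaf of
$K$-modules on the stacks over $X$ which takes finite disjoint unions to
products and cofiltered limits with affine transition maps to colimits. Assume
that $\Theta$ satisfies descent along every base change of $Y_1\to X$. Let
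$Q\to X$ be flat and affine, let $\alpha\in K_0(Q)$ vanish on $Q\times_XY_1$,
and let $b\in\pi_i\Theta(X)$. Then $\alpha^{\boxtimes m}\cdot b=0$ in
$\pi_i\Theta(Q^m)$ for all large $m$, where $Q^m$ is the fiber power over $X$.
\end{lem}
\begin{proof}
Put $\Theta^0=\Theta$ and, for $m\ge1$,
\[
\Theta^m(T)=\fib\left(\Theta(T)\to
\Tot_{m-1}\Theta(T\times_XY_1^{\bullet+1})\right).
\]
By assumption $\lim_m\Theta^m(T)=0$ for all $T$. Let $I$ be the fiber of the
ring map $K(T)\to K(T\times_XY_1)$. The cobar construction of this ring map
maps to $K(T\times_XY_1^{\bullet+1})$, and the fiber of the map from $K(T)$ to
its $(m-1)$-st partial totalization is $I^{\otimes m}$
\cite[Proposition~2.14]{MNN1}. It follows that
$y_m=\alpha^{\boxtimes m}\cdot b$ lifts to a class
$\widetilde y_m\in\pi_i\Theta^m(Q^m)$.

Let $T$ be the relative spectrum over $X$ of the algebra obtained by adjoining
a unit to $\bigoplus_{j\ge1}\sO_{Q^j}$. It is the limit of the stacks
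$X\sqcup Q\sqcup\cdots\sqcup Q^j$. So there is a decomposition of towers
\[
\Theta^\bullet(T)\simeq\Theta^\bullet(X)\oplus
\bigoplus_{j\ge1}\Theta^\bullet(Q^j).
\]
Since the limit of this tower is zero, the map $(z_m)\mapsto(z_m-z_{m+1})$ is
bijective on $\prod_m\bigoplus_j\pi_i\Theta^m(Q^j)$. Put $\widetilde y_0=0$ and
solve $z_m-z_{m+1}=\widetilde y_m$. The same map is bijective on each
$\prod_m\pi_i\Theta^m(Q^j)$. By uniqueness, the $j$-th component of $z_m$ is the
image of $\widetilde y_j$ for $m\le j$, and is zero for $m>j$. In particular
$z_0=(y_j)_j$. As $z_0$ lies in a direct sum, almost all $y_j$ vanish.
\end{proof}

Let $\tau\in K_0(B\mu_n)$ be the class of the standard character, and let
$\sE_n$ be the sum of the non-trivial characters of $\mu_n$, viewed as a vector
bundle on $B\mu_n$.

\begin{lem}\label{lem:class}
Let $\ell$ be a prime which does not divide $n$. Let $P$ be a smooth projective
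scheme over a field $F$ of characteristic zero, all of whose vector bundles
have Euler characteristic divisible by $\ell$. Then there are a Zariski cover
$P'\to P$, a smooth affine $F$-scheme $Q$ and a class
$\alpha\in K_0(Q\times B\mu_n)$ with the following properties.

$(i)$ The class $\alpha$ vanishes on $Q\times P'\times B\mu_n$ and on
$Q\times\sE_n^\circ$.

$(ii)$ For $m\ge1$, no class in $K_0(Q^m\times_F B\mu_{n,F[[s]]})/\ell$
restricts to $\alpha^{\boxtimes m}$ on the generic fiber and to zero on the
special fiber.
\end{lem}
\begin{proof}
Embed $P$ in $\PP^r$, and let $P'$ be the disjoint union of its intersections
with the standard affine charts. Let $Q$ be an affine scheme which is a torsor
under a vector bundle over $\PP^r\setminus P$ (Jouanolou's device). Put
\[
\xi=(1-[\sO(-1)])^r,\qquad \varepsilon=\prod_{0<i<n}(1-\tau^i),\qquad
\alpha=\xi\varepsilon .
\]
The graph of $P'\to\PP^r$ is cut out in $\PP^r\times P'$ by $r$ sections of
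$\sO(1)$. They have no common zero on $Q\times P'$, so their Koszul complex is
exact there and $\xi$ vanishes. In the same way, the Euler class $\varepsilon$
vanishes on $\sE_n^\circ$. This proves $(i)$.

Since $P$ is smooth, all coherent sheaves on it have Euler characteristic
divisible by $\ell$. The same is true on $P_{F((s))}$, because a coherent sheaf
there extends to a flat family over $F[[s]]$. The complement of
$(\PP^r\setminus P)^m$ in $(\PP^r)^m$ is a finite union of closed subschemes
which are proper over $P$. By localization and homotopy invariance, the Euler
characteristic on $(\PP^r)^m$ therefore induces a homomorphism
$K_0(Q^m_{F'})\to\Z/\ell$, for $F'=F$ and for $F'=F((s))$. Sending $\tau$ to a
primitive $n$-th root of unity $\zeta$, we extend it to
\[
\chi_{F'}:K_0(Q^m_{F'}\times B\mu_n)\to\Z[\zeta]/\ell .
\]
As $\xi$ is the class of a rational point of $\PP^r$, we have
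$\chi_{F'}(\alpha^{\boxtimes m})=n^m\ne0$. Every class on
$Q^m\times B\mu_{n,F[[s]]}$ comes from $(\PP^r)^m\times B\mu_{n,F[[s]]}$, by
regularity. So $\chi_F$ and $\chi_{F((s))}$ take the same value on its two
restrictions. This proves $(ii)$.
\end{proof}

\begin{thm}[\bf Characterization]\label{thm:main}
Let $k$ be a field of characteristic zero and let $f:Y\to X$ be any morphism of
separated Deligne-Mumford stacks of finite type over $k$. The following are
equivalent.

$(i)$ For every $n\ge1$ and every cyclic arc $x$ of order $n$ in $X$, the Euler
index $e_f(x)$ divides a power of $n$.

$(ii)$ The map \eqref{eqn:descent} is an equivalence for every derived stack
$T$ over $X$.

$(iii)$ The map \eqref{eqn:descent} is an equivalence for every stack $T$ over
$X$.
\end{thm}
\begin{proof}
Assume $(i)$. The invariant $\Phi=\delta_YK^{\rm inf}$ is excisive by
Lemma~\ref{lem:excisive}, and it vanishes on all derived stacks over $Y$. By
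Proposition~\ref{prop:AKE} and Theorem~\ref{thm:Van}, the stack $X$ is null for
$\Phi\otimes\Q$ and for $\Phi/\ell$, for all primes $\ell$. Hence $\Phi(T)=0$
for all $T$. Together with Proposition~\ref{prop:HH}, this gives $(ii)$, which
obviously implies $(iii)$.

Assume $(iii)$ and suppose that $(i)$ fails. Then there are a cyclic arc
$x:B\mu_{n,F[[t]]}\to X$ and a prime $\ell$ which divides $e_f(x)$ but not $n$.
In the notation of Lemma~\ref{lem:charts}, choose a point of $S_1(F[[t]])$
inducing $x$, and let $S$ be the fiber of $S_2$ over it. Let $N$ and $P$ be
given by Lemma~\ref{lem:residue}. The function fields of the components of $P$
split $x$, so Lemma~\ref{lem:class} applies to $P$.

Put $s=t^{1/N}$ and $X'=B\mu_{n,F[[s]]}$. Let $Y'$ be the ordinary fiber
product $X'\times_XY$. Let $U$ and $Z$ be the generic and the special fiber of
$X'$, and put
\[
Y_1=(P'\times_FX')\sqcup(\sE_n^\circ\times_{B\mu_n}X').
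\]
Consider the excisive invariants $\Theta$ and $\Phi=\delta_{Y_1}\Theta$ over
$X'$, where
\[
\Theta(\sC)=\fib\big(K(\sC)/\ell\to
K(\sC\otimes\Perf(U))/\ell\times K(\sC\otimes\Perf(Z))/\ell\big).
\]
Both have type $\ell$. Since $K/\ell$ depends only on classical truncations,
$\Theta$ vanishes on all derived stacks over $U$ or over $Z$. So $U$, $Z$ and
$Y_1$ are null for $\Phi$.

We claim that $Y'$ is null. By Theorem~\ref{thm:Van} applied over $Y'$, it is
enough to show that for every henselian valuation ring $V$ and every morphism
$B\mu_{n',V}\to Y'$, the composite to $X'$ factors through $U$, $Z$ or $Y_1$.
If the induced homomorphism $\mu_{n'}\to\mu_n$ is not surjective, then a
summand of $\sE_n$ pulls back to a trivial line bundle, and the composite lifts
to $\sE_n^\circ$. If $s$ is a unit or zero in $V$, it factors through $U$ or
$Z$. In the remaining case $V$ dominates $F[[s]]$, and $S(V)\neq\emptyset$ by
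the two parts of Lemma~\ref{lem:charts}. By Lemma~\ref{lem:residue}$(ii)$, the
scheme $P$, and hence $P'$, has a point in the residue field of $V$. This point
lifts to $V$ by Hensel's lemma. The claim follows.

By $(iii)$, the invariant $K/\ell$ satisfies descent along all base changes of
$Y'\to X'$. Since limits commute, so does $\Phi$. The claim now shows that
$\Phi(T)=0$ for all $T$ over $X'$. In other words, $\Theta$ satisfies descent
along every base change of $Y_1\to X'$.

Let $b\in\pi_{-1}\Theta(X')$ be the boundary of the pair consisting of $1$ on
$U$ and $0$ on $Z$. By Lemma~\ref{lem:class}$(i)$ and Lemma~\ref{lem:nilp}, the
class $\alpha^{\boxtimes m}\cdot b$ vanishes on $Q^m\times_FX'$ for large $m$.
This class is the boundary of the pair $(\alpha^{\boxtimes m},0)$, which
therefore comes from $\pi_0(K(Q^m\times_FX')/\ell)$. This group is
$K_0(Q^m\times_FX')/\ell$, because $Q^m\times_FX'$ is the product of a regular
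noetherian scheme with $B\mu_n$. We have contradicted
Lemma~\ref{lem:class}$(ii)$.
\end{proof}

\begin{remk}
If $f$ is smooth and representable, the fixed locus of $\mu_n$ in the fiber of
$f$ over a cyclic arc is smooth over $F[[t]]$. By Hensel's lemma, the splitting
fields of the arc are the fields in which the special fiber of this fixed locus
has a point. So the criterion is fiberwise in this case. The next example shows
that arcs are needed already for flat morphisms of schemes.
\end{remk}

\begin{exm}
Let $d\ge2$. A non-zero element of $F[[t]]$ is a unit times a $d$-th power in
$F[[t^{1/d}]]$. Hence the map $\A^1\times\G_m\to\A^1$, $(y,u)\mapsto uy^d$, has
Euler index one at every cyclic arc, and it is a $K$-cover.

Now consider the flat map $\G_m\sqcup\A^1\to\A^1$ given by the inclusion and by
$y\mapsto y^d$. It is surjective on the points of every field. Over the
rational function field $F=k(c)$, the arc $ct^d$ of order one is split by $F'$
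exactly when $c$ is a $d$-th power in $F'$. Its Euler index is $d$, so this map
is not a $K$-cover.
\end{exm}

\begin{exm}\label{exm:cyclic}
Let $G$ be a finite group and let $W$ be the open subset of its regular
representation where the stabilizers are cyclic. A cyclic arc in $BG$ is
defined over $F$. Its lifts to $[W/G]$ form an open subset of an $F$-vector
space, which is non-empty because each cyclic subgroup of $G$ is the stabilizer
of a vector. So $[W/G]\to BG$ is a $K$-cover, and
\[
K^G(Z)\simeq\Tot K^G(Z\times W^{\bullet+1})
\]
for every quasi-compact separated $G$-scheme $Z$ over $k$. All stabilizers on
the right hand side are cyclic.
\end{exm}

\begin{exm}
One cannot replace the power of $n$ by $1$ in Theorem~\ref{thm:main}. Take
$k={\mathbb R}$ and the map
$B\mu_{2,{\mathbb C}}\sqcup[\G_m/\mu_2]\to B\mu_{2,{\mathbb R}}$, where $\mu_2$
acts by multiplication. A cyclic arc whose homomorphism $\mu_n\to\mu_2$ is
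trivial lifts to the second summand. Any other cyclic arc has even order, and
its Euler index divides $2$. So the map is a $K$-cover. But the tautological
arc of order two over ${\mathbb R}$ has Euler index $2$.
\end{exm}

\section{Induction site of stacks}\label{section:Ind}
From now on $k$ is an arbitrary field. Let $\sT_k$ be the category of
\cite[Theorem~9.5]{KO}. Its objects are the tame separated Deligne-Mumford
stacks of finite type over $k$ which have coarse moduli schemes. It is closed
under fiber products and under passage to separated \'etale stacks of finite
type over its objects \cite[\S6.2]{KO}.

\begin{defn}\label{defn:Ind}
A representable \'etale morphism $Y\to X$ in $\sT_k$ is an {\sl induction
cover} if for every point $x$ of $X$, the push-forward
\[
K_0(Y\times_X\sG_x)\to K_0(\sG_x)
\]
along the finite \'etale map $Y\times_X\sG_x\to\sG_x$ is surjective. A finite
family is an induction cover if its disjoint union is one.
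\end{defn}

The image of the push-forward is an ideal, so the condition says that it
contains $1$. This is stable under base change. It is stable under composition
because $Y\times_X\sG_x$ is the disjoint union of the residual gerbes of $Y$
over $x$. We call the resulting topology on $\sT_k$ the {\sl induction
topology}. Every Nisnevich cover is an induction cover.

\begin{lem}\label{lem:local}
Let $Y\to X$ be an induction cover. Nisnevich locally on $X$, there is an open
substack $Y_1\subset Y$ which is finite \'etale over $X$ and for which the
image of the push-forward $K_0(Y_1)\to K_0(X)$ contains $1$.
\end{lem}
\begin{proof}
By a limit argument, we may replace the moduli scheme of $X$ by its
henselization $\Spec O$ at a point $x$. The moduli scheme of $Y$ is
quasi-finite and separated over $O$. Let $Y_1$ be the preimage of its finite
part. Then $g:Y_1\to X$ is proper, representable and \'etale, hence finite, and
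$Y_1$ contains $Y\times_X\sG_x$.

Let $Z$ be $X$ or a connected component of $Y_1$. We claim that restriction to
the closed residual gerbe $\sG$ of $Z$ is a bijection on isomorphism classes of
vector bundles. By \cite[Lemma~2.2.3]{AV}, the stack $Z$ becomes the quotient
of an affine scheme by a finite group over an \'etale cover of its moduli
scheme. As the latter is henselian local, this cover can be taken finite. So
$Z$ has a finite \'etale cover $p$ by an affine scheme. Then $p_*\sO$ is a
projective generator of the category of coherent sheaves on $Z$. Its
endomorphism ring is finite over $O$ and thus semiperfect. By tameness, the
projective objects are the vector bundles and the semisimple objects are the
coherent sheaves on $\sG$. The claim is now the existence and uniqueness of
projective covers.

By hypothesis and semisimplicity, there are vector bundles $E_1,E_2$ on
$Y\times_X\sG_x$ with $g_*E_1\cong\sO\oplus g_*E_2$. By the claim, they extend
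to $Y_1$, and such an isomorphism then exists on $X$.
\end{proof}

The following is a form of Brauer's induction theorem for tame gerbes.

\begin{lem}\label{lem:Brauer}
Let $Y\to X$ be a representable \'etale morphism in $\sT_k$ which is not an
induction cover. Then there are a prime $\ell$, an integer $n$ prime to $\ell$
and invertible in $k$, a finitely generated extension $F$ of $k$ and a morphism
$B\mu_{n,F}\to X$ with the following property. If we write the pull-back of $Y$
as $[W/\mu_n]$ with $W$ finite \'etale over $F$, then every point of the fixed
scheme $W^{\mu_n}$ has degree divisible by $\ell$.
\end{lem}
\begin{proof}
Let $\sG$ be a residual gerbe at which the condition of
Definition~\ref{defn:Ind} fails. As $K_0(\sG)$ is finitely generated, the
condition fails modulo some prime $\ell$. For a noetherian stack $Z$ over
$\sG$, let $J(Z)$ be the cokernel of $G_0(Z\times_XY)/\ell\to G_0(Z)/\ell$,
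where $G_0$ is the Grothendieck group of coherent sheaves. The right exact
localization sequence and noetherian induction show that if $J(Z)\ne0$, then
$J(\sG_z)\ne0$ for some point $z$ of $Z$.

Let $Z$ be the full flag bundle of a faithful vector bundle on $\sG$. The
push-forward $J(Z)\to J(\sG)$ is onto, so $J(\sG_z)\ne0$ for some $z$. The flag
splits on $\sG_z$, which is thus representable over the classifying stack of a
split torus $\TT$. Such a gerbe is of the form $BD_F$ with $D\subset\TT$,
because the associated $\TT$-torsor is a principal homogeneous space under the
split torus $\TT/D$ over the residue field $F$.

Among all $BD_F\to\sG$ with $J(BD_F)\ne0$, where $D$ is \'etale and
diagonalizable and $F$ is finitely generated over $k$, choose one with $D$ of
least order. Let $M$ be the character group of $D$. Then $J(BD_F)$ is a
non-zero quotient ring of $\F_\ell[M]$, so it has a homomorphism $\varphi$ to
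$\overline\F_\ell$. Suppose that $\varphi(\chi)=1$ for a non-trivial
$\chi\in M$. The $\G_m$-torsor $Z'$ over $BD_F$ attached to $\chi$ has
$J(Z')=J(BD_F)/(1-\chi)\ne0$, by localization and homotopy invariance. Its
residual gerbes are classifying stacks of $\ker\chi$, which contradicts the
choice of $D$. Hence $M$ embeds in $\overline\F_\ell^\times$, and $D=\mu_n$
with $n$ prime to $\ell$. Finally, the degree of a point of $W^{\mu_n}$ is a
push-forward, so it is killed by $\varphi$.
\end{proof}

For a stack $T$, let $\Mot(T)$ be the stable $\infty$-category of
$\Perf(T)$-linear localizing motives \cite[\S5]{HSS}. It is symmetric monoidal,
with unit $\one$, and has pull-back functors in $T$. It receives a symmetric
monoidal functor $\sU$ from the $\Perf(T)$-linear categories, and the mapping
spectrum from $\one$ to $\sU(\sC)$ is $K(\sC)$. We write $K(M)$ for the mapping
spectrum from $\one$ to any motive $M$, and $\sU(T')$ for $\sU(\Perf(T'))$. The
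motives in the next lemma are analogues of the Koszul objects of Balmer and
Gallauer \cite{BG}.

\begin{lem}\label{lem:Koszul}
Let $S$ be a regular, integral, affine $k$-scheme of finite type and let
$S_1,\dots,S_r$ be connected $\Z/\ell$-torsors over $S$. After replacing $S$ by
an integral, affine, smooth $S$-scheme over which the torsors stay connected,
there are $N_1,\dots,N_r\in\Mot(S)$ with the following properties.

$(i)$ $N_i$ has a finite filtration with successive quotients $\one$,
$\sU(S_i)[1]$, $\sU(S_i)[2]$ and $\one[3]$, in which the second is attached to
the first by the push-forward $\sU(S_i)\to\one$.

$(ii)$ $N_i\otimes\sU(S_i)=0$.
\end{lem}
\begin{proof}
We may treat one torsor at a time. Put $A=\sU(S_i)$ and let $\sigma$ generate
$\Z/\ell$. Pull-back and push-forward give maps
\begin{equation}\label{eqn:four}
\one\xrightarrow{\ \eta\ }A\xrightarrow{1-\sigma}A
\xrightarrow{\ {\rm tr}\ }\one
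\end{equation}
whose consecutive composites are zero in the homotopy category. Form the exact
triangle $A\xrightarrow{1-\sigma}A\xrightarrow{\iota}C\xrightarrow{\partial}
A[1]$. Choose $u:\one[1]\to C$ with $\partial u=\eta[1]$, and $v:C\to\one$ with
$v\iota={\rm tr}$. The composite $\theta=vu$ is an element of $K_1(S)$. If we
replace $u$ by $u-\iota z$ with $z\in K_1(S_i)$, then $\theta$ is replaced by
$\theta-{\rm tr}(z)$.

After shrinking $S$, the class $\theta$ is a unit. The scheme of units of $S_i$
of norm $\theta$ is a torsor under a torus over $S$. It is smooth and affine
with geometrically integral fibers, so all our torsors stay connected over it.
On a dense open subset of it, $\theta$ is a push-forward, since the
push-forward on $K_1$ of fields is the norm. We may therefore assume that
$vu=0$. Then $v$ extends to a map ${\rm cone}(u)\to\one$, and we let $N_i$ be
the cone of this map. Property $(i)$ is clear.

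The tensor product of \eqref{eqn:four} with $A$ is the tensor product of $A$
with the split exact sequence of abelian groups
\[
0\to\Z\to\Z[\Z/\ell]\xrightarrow{1-\sigma}\Z[\Z/\ell]\to\Z\to0 .
\]
So let us tensor with $A$ and apply ${\rm Hom}(M,-)$ for an arbitrary motive
$M$. Then $\iota$ identifies the cokernel of $1-\sigma$ with the group attached
to ${\rm cone}(u)$, and ${\rm tr}$ identifies it with the group attached to
$\one$. This proves $(ii)$.
\end{proof}

\section{Descent for the induction topology}\label{section:Final}
A presheaf of spectra satisfies descent for a topology, in the sense of
\cite[Definition~9.4]{KO}, if it is objectwise equivalent to its fibrant
replacement in the local injective model structure. This is the same as being a
hypercomplete sheaf.

\begin{thm}[\bf Optimal descent]\label{thm:Ind}
Let $k$ be any field.

$(i)$ The $K$-theory of perfect complexes satisfies descent for the induction
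topology on $\sT_k$.

$(ii)$ If a representable \'etale morphism $Y\to X$ in $\sT_k$ is not an
induction cover, then the map \eqref{eqn:descent} fails to be an equivalence
for some $T\to X$ in $\sT_k$.

Hence the induction topology is the finest topology on $\sT_k$, generated by
finite families of representable \'etale morphisms, for which $K$-theory
satisfies descent.
\end{thm}
\begin{proof}
By \cite[\S\S8--9]{KO}, the presheaf $K$ is a hypercomplete Nisnevich sheaf on
$\sT_k$, and every object has finite Nisnevich cohomological dimension. So $K$
is the limit of its Nisnevich Postnikov truncations $\tau_{\le q}K$. Truncated
sheaves are hypercomplete in any topology, and limits of hypercomplete sheaves
are hypercomplete. For $(i)$, it is thus enough to show that $G=\tau_{\le q}K$
is a sheaf for the induction topology. By Lemma~\ref{lem:local}, we need only
prove descent along the base changes of a finite \'etale map $g:Y\to X$ for
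which $g_*c=1$ for some $c\in K_0(Y)$.

Let $T\to X$ be given and let $W\to T\times_XY$ be a Nisnevich cover. Its Weil
restriction $T'\to T$ is a Nisnevich cover, because the preimage in
$T\times_XY$ of a residual gerbe of $T$ is a finite disjoint union of residual
gerbes. Moreover, $T'\times_XY\to T\times_XY$ factors through $W$. So the exact
functor $H\mapsto H(-\times_XY)$ on abelian presheaves over $X$ preserves the
presheaves with zero sheafification. It also preserves sheaves, and hence it
commutes with Nisnevich sheafification. The homotopy sheaves of
$G(-\times_XY^j)$ are therefore the sheafifications of $K_i(-\times_XY^j)$ for
$i\le q$, and they are zero for $i>q$.

The augmented \v{C}ech complex $K_i(-)\to K_i(-\times_XY^{\bullet+1})$ is
contractible. A contraction is given by multiplication by $c$ on the first
factor of $Y$, followed by the push-forward along that factor. Since all terms
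are $q$-truncated, the spectral sequence of the cosimplicial sheaf
$G(-\times_XY^{\bullet+1})$ converges. It shows that
$G\to\Tot G(-\times_XY^{\bullet+1})$ is an equivalence. This proves $(i)$.

For $(ii)$, take $\ell$, $n$, $F$ and $W$ as in Lemma~\ref{lem:Brauer}. Choose a
finite Galois extension of $F$ which splits $W^{\mu_n}$, and replace $F$ by the
fixed field of a Sylow $\ell$-subgroup. The degrees of the points of
$W^{\mu_n}$ remain divisible by $\ell$, and each of their residue fields now
contains a cyclic extension of $F$ of degree $\ell$. Every other component of
$[W/\mu_n]$ is a gerbe over a field whose stabilizer is $\mu_d$ for a proper
divisor $d$ of $n$. On it we have $\tau^d=1$, where $\tau$ is the class of the
standard character of $\mu_n$.

Spreading out, we obtain $S,S_1,\dots,S_r$ as in Lemma~\ref{lem:Koszul} and a
morphism $T=S\times B\mu_n\to X$. The stack $Y_T=T\times_XY$ is a finite
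disjoint union of stacks, each of which either maps to some $S_i$ over $S$, or
satisfies $\tau^d=1$ for a proper divisor $d$ of $n$. These properties survive
the base change in Lemma~\ref{lem:Koszul}, so we may assume that
$N_1,\dots,N_r$ exist. Let $\phi_n$ be the $n$-th cyclotomic polynomial and
put
\[
N=(\one/\ell)\otimes(\one/\phi_n(\tau))\otimes N_1\otimes\cdots\otimes N_r
\in\Mot(T).
\]
We have $N\otimes\sU(Y_T)=0$. For the summands of $Y_T$ of the first kind, this
follows from Lemma~\ref{lem:Koszul}$(ii)$. For a summand $Y'$ of the second
kind, the elements $\ell$ and $\phi_n(\tau)$ act nilpotently on
$N\otimes\sU(Y')$. They also generate the unit ideal of $K_0(Y')$, since
$\ell$ does not divide $n$.

For $I\subset\{1,\dots,r\}$, let $T_I\in\sT_k$ be the fiber product over $S$ of
$T$ and the $S_i$ with $i\in I$. The motive $N$ has a finite filtration which
begins with $\one$ and whose other quotients are of the form $\sU(T_I)[j]$ with
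$j\ge1$. The spectra $K(T_I)$ are connective, as $T_I$ is the product of a
regular scheme with $B\mu_n$. Hence $\pi_0K(N)$ is the quotient of
$K_0(T)=K_0(S)[\tau]/(\tau^n-1)$ by $\ell$, by $\phi_n(\tau)$ and by the
push-forwards from the $T_{\{i\}}$. Since the $S_i$ are connected of degree
$\ell$, the rank function on $K_0(S)$ maps this quotient onto
$\F_\ell[\tau]/(\phi_n)$. So $K(N)\ne0$.

Consider the exact functor
\[
\Psi(M)=\fib\left(K(M)\to\Tot K(M\otimes\sU(Y_T^{\bullet+1}))\right)
\]
on $\Mot(T)$. We have shown that $\Psi(N)=K(N)\neq0$. By the filtration of $N$,
there is an $I$ with $\Psi(\sU(T_I))\neq0$. The map \eqref{eqn:descent} is not
an equivalence for this $T_I$.
\end{proof}

\begin{exm}
The induction topology is strictly finer than the Nisnevich topology over every
field. Indeed, if $a,b>1$ are coprime and invertible in $k$, the $a$-th and
$b$-th power maps form an induction cover of $\G_m$ to which the generic point
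does not lift.

Let $k$ be algebraically closed and let $G$ be a finite group whose order is
invertible in $k$. By Brauer's induction theorem, the maps $BH\to BG$, for $H$
an elementary subgroup, form an induction cover. The cyclic subgroups do not
suffice for $G=(\Z/2)^2$, since they all have even index. Thus the reduction to
cyclic stabilizers, which a smooth cover achieves in Example~\ref{exm:cyclic},
cannot in general be achieved by a representable \'etale cover.
\end{exm}

\end{document}
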